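\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ps}{\mathsf p}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proj}{\mathcal P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
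\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Picard groups of blocks of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group of every block of every symmetric group over a complete discrete valuation ring of mixed characteristic. Outside an explicit list of exceptions it has order at most two. Every automorphism that fixes the centre is inner, and every Morita self-equivalence has linear source. For the symmetric groups this answers a question of Boltje, Kessar and Linckelmann, and also Scott's defect group question for principal blocks.
\end{abstract}

\maketitle

\section*{Introduction}

Roggenkamp and Scott~\cite{RS} proved that every augmentation preserving automorphism of the $p$-adic group ring of a finite $p$-group is a group automorphism followed by an inner automorphism. A long-standing problem asks how much of this rigidity is shared by the blocks of other finite groups. We solve this problem for the symmetric groups, for all primes and all weights.

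Let $\O$ be a complete discrete valuation ring whose field of fractions $K$ has characteristic zero and whose residue field $\F$ has characteristic $p>0$. The \textbf{Picard group} $\Pic(B)$ of a block $B$ of $\O G$ is the group of isomorphism classes of bimodules that induce $\O$-linear Morita self-equivalences of $B$. Those fixing every irreducible character form the subgroup $\Picent(B)$. The work of Boltje, Kessar and Linckelmann~\cite{BKL} raises the question of whether every element of $\Pic(B)$ has endopermutation source; see \cite[\S1]{EL}. This is stated as a conjecture in~\cite{Marchi}. Earlier, Scott~\cite{Scott} had asked whether an augmentation preserving automorphism of a principal block sends a Sylow $p$-subgroup to a conjugate under a unit.

Picard groups of blocks are finite~\cite{Eisele}, but they have been calculated only under strong hypotheses. There are results for cyclic and Klein four defect groups~\cite{BKL}, abelian $2$-groups of rank at most three~\cite{EL}, some trivial intersection defect groups~\cite{Marchi}, normal defect groups~\cite{LM1,LM2}, and groups with a self-centralising normal $p$-subgroup~\cite{Hertweck}; see also~\cite{HN}. As far as we know, neither $\Pic(B)$ nor $\Picent(B)$ was known for the blocks of $\Sym_n$ beyond a few cases of small weight.

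The group $\Picent(B)$ can be non-trivial even when $B$ has a normal abelian defect group~\cite{LM1}. For the symmetric groups it is always trivial.

\begin{MainTheorem}\label{T:A}
If $B$ is a block of $\O\Sym_n$ then $\Picent(B)=1$. Equivalently, every automorphism of $\O\Sym_n$ that fixes the centre pointwise is inner.
\end{MainTheorem}

The proof compares an automorphism with the quiver Hecke grading~\cite{BK} of the reduced block. We adjust the automorphism until it acts trivially on leading terms, and then a dimension count shows that it is inner.

Peterson~\cite{Peterson} showed that an augmentation preserving automorphism of $\Z\Sym_n$ is a group automorphism followed by conjugation by a unit of $\Q\Sym_n$. Theorem~\ref{T:A} strengthens this as follows.

\begin{MainCorollary}
Every augmentation preserving automorphism of $\Z\Sym_n$ is a group automorphism followed by an automorphism that is inner in $\Z_p\Sym_n$ for every prime~$p$.
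\end{MainCorollary}

Tensoring with the sign character carries a block to its \textbf{conjugate} block. If these two blocks are Scopes equivalent then we obtain a self-equivalence. Usually there are no others. Scopes equivalence and RoCK blocks are recalled in \S\ref{S:abacus}.

\begin{MainTheorem}\label{T:B}
Let $B$ be a block of $\O\Sym_n$ of weight $w\ge1$. Then $\Pic(B)\cong C_2$ if $B$ is Scopes equivalent to its conjugate, and $\Pic(B)=1$ otherwise, except in the following cases.
\begin{enumerate}[\upshape(a)]
\item If $p\ge5$, $2\le w<p$ and $B$ is a RoCK block then $\Pic(B)\cong C_2\times C_2$.
\item If $p=2$ and $B$ is the principal block of $\Sym_6$ then $\Pic(B)\cong C_2\times C_2$.
\item If $p=3$ and $w=2$ then $\Pic(B)$ is dihedral of order $8$ for the RoCK blocks, is $C_2\times C_2$ for the principal blocks of $\Sym_6$ and $\Sym_7$, and is $C_2$ for all other blocks.
\end{enumerate}
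\end{MainTheorem}

By Theorem~\ref{T:A}, it is enough to find which permutations of the irreducible characters come from Morita equivalences. The decomposition matrices are unknown, so we first classify the possible perfect isometries using symmetric functions. We then test these against the Jantzen--Schaper formula. The proof exhibits all of the bimodules, so we can read off their sources.

\begin{MainTheorem}\label{T:C}
Let $B$ be a block of $\O\Sym_n$. Every element of $\Pic(B)$ has trivial source if $p$ is odd, and linear source if $p=2$. In particular, it has endopermutation source.
\end{MainTheorem}

The same description answers Scott's question.

\begin{MainCorollary}\label{C:Scott}
Let $\alpha$ be an augmentation preserving automorphism of the principal block $B$ of $\O\Sym_n$. Then $\alpha$ is inner unless $(p,n)$ is $(2,6)$, $(3,6)$ or $(3,7)$. In all cases, if $P$ is the image in $B$ of a Sylow $p$-subgroup then $\alpha(P)$ is conjugate to $P$ in $B^\times$.
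\end{MainCorollary}

Section~\ref{S:blocks} collects the known equivalences between blocks and reduces Theorem~\ref{T:A} to RoCK blocks, which are treated in Section~\ref{S:central}. Section~\ref{S:perfect} is about perfect isometries and does not depend on Section~\ref{S:central}. The remaining results are proved in Section~\ref{S:Pic}.

\section{Blocks and their equivalences}\label{S:blocks}

This section fixes notation and recalls the equivalences of Scopes and of Chuang and Rouquier. We refer to \cite{James,JK} for the symmetric groups and to \cite{Linckelmann} for block theory. A bar denotes reduction from $\O$ to $\F$.

\subsection{Charges and Scopes equivalences}\label{S:abacus}

Let $I=\{0,\dots,p-1\}$. A \textbf{charge} is a tuple $q\in\Z^I$ whose entries are distinct modulo $p$. A \textbf{multipartition} is a tuple $\la=(\la^i)_{i\in I}$ of partitions. We write $\la'$ for its componentwise conjugate, and $[\nu]_i$ for the multipartition whose only non-empty component is $\nu$, in position $i$.

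The beads of a partition $\mu$ are the integers $\mu_m-m$, for $m\ge1$. Let $\la(q)$ be the partition whose set of beads is a translate of
\[ \{\,q_i+p(\la^i_m-m)\mid i\in I,\ m\ge1\,\}. \]
As $\la$ runs over the multipartitions of $w$, the partitions $\la(q)$ label the irreducible characters $\chi^q_\la$ of a block $B_q$ of weight $w$. Every block of weight $w$ arises in this way. The conjugate of $\la(q)$ is $\la'(-q)$.

If $q_i$ is the largest entry of $q$ then $[(w)]_i$ labels the lexicographically largest partition in $B_q$. The corresponding character has height zero and is irreducible modulo $p$. By conjugation, $[(1^w)]_j$ has the same two properties if $q_j$ is the smallest entry.

Write $q\approx q'$ if $q_i-q_j+pm$ and $q'_i-q'_j+pm$ have the same sign whenever $i\ne j$ and $0\le m<w$. In this case $B_q$ and $B_{q'}$ are \textbf{Scopes equivalent}. The block $B_q$ is a \textbf{RoCK block} if $|q_i-q_j|>p(w-1)$ for all $i\neq j$.

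\begin{Theorem}[Scopes~\cite{Scopes}, Puig~\cite{PuigScopes}]\label{T:Scopes}
If $q\approx q'$ then there is a Morita equivalence from $B_q$ to $B_{q'}$ that has trivial source and sends $\chi^q_\la$ to $\chi^{q'}_\la$ for all $\la$.
\end{Theorem}

Scopes' basic move interchanges two adjacent runners of the abacus whose numbers of beads differ by at least $w$. If the runners keep their names then the charge crosses a single hyperplane $x_i-x_j=pm$, where $|m|\ge w$. These moves generate the relation $\approx$, up to translation; compare \cite[\S3]{Richards}.

\subsection{Perverse equivalences}

We use two formal properties of perverse equivalences; see \cite{CRperverse} and \cite[\S3.1]{CravenRouquier}. The inverse of a perverse equivalence is perverse. Also, two perverse equivalences with the same source, the same filtration of its simple modules and the same perversity function differ by a Morita equivalence.

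\begin{Theorem}[{Chuang and Rouquier \cite[Theorem~7.2]{CR}, \cite[\S8]{CRperverse}}]\label{T:CR}
Any two blocks of weight $w$ are joined by a chain of splendid Rickard equivalences over $\O$, each of which is perverse after reduction to $\F$.
\end{Theorem}

For the perversity see also~\cite{HLLY}. Let $\Pic_0(B)$ be the subgroup of $\Pic(B)$ that fixes every simple $\bar B$-module. It contains $\Picent(B)$.

\begin{Lemma}\label{L:transport}
Let $\Theta\colon D^b(B)\to D^b(B')$ be one of the equivalences in Theorem~\ref{T:CR}. If $M\in\Pic(B)$ preserves the associated filtration of the simple modules then $\Theta M\Theta^{-1}\in\Pic(B')$. Consequently, the groups $\Pic_0(B)$ and $\Picent(B)$ depend only on $\O$ and $w$.
\end{Lemma}

\begin{proof}
The reductions of $\Theta$ and $\Theta M$ are perverse for the same data. So the two-sided tilting complex $\Theta M\Theta^{-1}$ has cohomology only in degree zero after reduction to $\F$. By Nakayama's lemma the same is true over $\O$. Conjugation by $\Theta$ is compatible with the actions on the Grothendieck groups over $K$ and $\F$. Applying this to $\Theta$ and $\Theta^{-1}$ gives the last claim.
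\end{proof}

\section{Central automorphisms}\label{S:central}

We now prove Theorem~\ref{T:A}. An automorphism of an $\O$-order is \textbf{central} if it fixes the centre pointwise. Projective modules for a block are determined by their characters, so every element of $\Picent(B)$ is a twisted bimodule $B_\alpha$ for some central automorphism $\alpha$. We first treat an idempotent truncation of a RoCK block and then the whole block.

\subsection{A criterion for an automorphism to be inner}

The next lemma lets us work with leading terms modulo $p$.

\begin{Lemma}\label{L:inner}
Let $\alpha$ be a central automorphism of an $\O$-order $A$ such that $KA$ is split semisimple. Let $\bar A=J_0\supseteq J_1\supseteq\dots\supseteq0$ be a finite chain of $\alpha$-stable ideals with $J_lJ_m\subseteq J_{l+m}$. If $\alpha$ acts trivially on $\gr\bar A$, and $\dim Z(\gr\bar A)\le\dim Z(KA)$, then $\alpha$ is inner.
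\end{Lemma}

\begin{proof}
Let $U=\{u\in A\mid ua=\alpha(a)u\text{ for all }a\in A\}$. This is a pure sublattice of $A$, and it has rank $\dim Z(KA)$ by the Skolem--Noether theorem. Hence $\gr\bar U$ has this dimension. As $\alpha$ is trivial on $\gr\bar A$, we have $\gr\bar U\subseteq Z(\gr\bar A)$, so these spaces are equal. Therefore $U$ contains an element whose image lies in $1+J_1$. This element is a unit.
\end{proof}

\subsection{A truncation of a RoCK block}

Fix $w\ge1$. Let $\kappa$ be the $p$-core whose abacus has $w-1$ more beads on each runner than on the runner to its left. Put $r=|\kappa|$ and $G=\Sym_{r+pw}$. For the rest of this section $B$ is the block of $\O G$ with core $\kappa$.

Let $L=\Sym_p^w$ act on the last $pw$ points in consecutive sets of size $p$, and let $\Sym_w\le G$ permute these sets. Let $Q=C_p^w$ be an $\Sym_w$-stable Sylow $p$-subgroup of $L$, so that $C_G(Q)=\Sym_r\times Q$. Let $\Lambda$ be the principal block of $\O L$. Its irreducible characters are the products $\chi_{i_1}\otimes\dots\otimes\chi_{i_w}$, where $\chi_i$ is labelled by the hook $(p-i,1^i)$, for $i\in I$.

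Let $b_m\in\O\Sym_{r+pm}$ be the block idempotent with core $\kappa$, and let $\eps$ be a primitive idempotent of the matrix algebra $\O\Sym_rb_0$. Set
\[ e=\eps b_1\cdots b_w\qquad\text{and}\qquad A=eBe. \]
The idempotent $e$ commutes with $L$.

Suppose that $\mu\subset\nu$ have core $\kappa$ and weights $m-1$ and $m\le w$. By \cite[Lemma~4]{CK}, or \cite[\S4]{Evseev}, their multipartitions differ by one node in some component $i$, and $\nu/\mu$ is a translate of $(p-i,1^i)$. Here the runners are suitably named. Let $V_\la$ be the simple $KB$-module labelled by $\la$. The branching rule now gives the following.

\begin{Lemma}[Chuang and Kessar~\cite{CK}]\label{L:CK}
The constituents of the $KL$-module $eV_\la$ are the characters $\chi_{i_1}\otimes\dots\otimes\chi_{i_w}$ in which each $i\in I$ occurs $|\la^i|$ times. Each has multiplicity $\prod_i\chi^{\la^i}(1)$.
\end{Lemma}

Summing the squares of the dimensions shows that $\rank A=w!\rank\Lambda$.

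Evseev~\cite{Evseev} proved that $\bar A$ is a wreath product. We need a weaker statement that keeps track of $L$, and we prove it with the Brauer construction, following \cite{CK,Turner}. For $\sigma\in\Sym_w$, call an element $y$ of $A$ or $\bar A$ \textbf{$\sigma$-twisted} if $yl=(\sigma l\sigma^{-1})y$ for all $l\in L$. Put $\Delta_\sigma=\{(\sigma x\sigma^{-1},x)\mid x\in Q\}$. The bimodule $\sigma\Lambda$ is indecomposable with vertex $\Delta_\sigma$, and no two of these vertices are conjugate in $L\times L$.

\begin{Lemma}\label{L:graded}
\begin{enumerate}[\upshape(a)]
\item There are $\sigma$-twisted elements $\tau_\sigma$ that form a basis of $A$ as a right $\Lambda$-module.
\item Let $\mathfrak r$ be the radical of $\bar\Lambda$ and let $J=\bar A\mathfrak r=\mathfrak r\bar A$. Every $\sigma$-twisted element of $\bar A$ lies in $\F\tau_\sigma+J$.
\item For the $J$-adic filtration, $\gr\bar A\cong\bar\Lambda\rtimes\Sym_w$. After rescaling, $\tau_\sigma$ corresponds to~$\sigma$.
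\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $f=\eps1_\Lambda$, so that $e=ef=fe$ by Lemma~\ref{L:CK}. The description of the Brauer pairs of the symmetric groups~\cite{PuigBrauer} gives $\Br_Q(b_m)=\bar b_0$. Hence $\Br_Q(e)=\bar\eps=\Br_Q(f)$. As an $(\O L,\O L)$-bimodule, $\bigoplus_\sigma\sigma\Lambda$ is isomorphic to a summand of
\[ f\O Gf=A\oplus(f-e)\O Gf\oplus e\O G(f-e). \]
The last two terms have zero Brauer quotient at every $\Delta_\sigma$. So $\bigoplus_\sigma\sigma\Lambda$ is isomorphic to a summand of $A$, and hence to $A$ by comparing ranks. Let $\tau_\sigma$ be the image of $\sigma1_\Lambda$.

(b) Write a $\sigma$-twisted element as $y=\sum_\pi\tau_\pi z_\pi$. Then $z_\pi\in\bar\Lambda$ is $\pi^{-1}\sigma$-twisted, so it is a normal element and some power of it is central. Hence it is a unit or lies in $\mathfrak r$. If $\pi\ne\sigma$ then it is not a unit, because $\pi\bar\Lambda\not\cong\sigma\bar\Lambda$. Finally, $z_\sigma$ is central, so it lies in $\F+\mathfrak r$.

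(c) The Brauer quotient of $A$ at $\Delta_\sigma$ is $\sigma\F Q\bar\eps$. If $y$ is $\sigma$-twisted, let $s(y)\in\F$ be the sum of the coefficients of its image in this quotient. The function $s$ is multiplicative on twisted elements. Only the summand $\tau_\sigma\Lambda$ contributes to the quotient, and the image of $\tau_\sigma$ generates it over $\F Q$. So we can rescale to get $s(\tau_\sigma)=1$. Then $y\equiv s(y)\tau_\sigma$ modulo $J$, and therefore $\tau_\sigma\tau_\pi\equiv\tau_{\sigma\pi}$. Since $J^m=\bigoplus_\sigma\tau_\sigma\mathfrak r^m$, it follows that $\gr\bar A\cong(\gr\bar\Lambda)\rtimes\Sym_w$. The principal block of $\F\Sym_p$ is the Brauer tree algebra of a line. Its relations are homogeneous, so it is isomorphic to its associated graded algebra.
\end{proof}

\subsection{Automorphisms of the truncation}

As in \cite{Scott,BKL,EL}, we recognise $p$-permutation bimodules using the following result.

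\begin{Theorem}[{Weiss~\cite{Weiss}, \cite[Theorem~1.2]{MSZ}}]\label{T:Weiss}
Let $N$ be a normal subgroup of a finite $p$-group $P$ and let $U$ be an $\O P$-lattice. If $U$ is free over $\O N$ and $U^N$ is a permutation $\O[P/N]$-module then $U$ is a permutation module.
\end{Theorem}

\begin{Proposition}\label{P:Weiss}
If $\alpha$ is a central automorphism of $B$ then $eB_\alpha\cong eB$ as $(\O L,B)$-bimodules.
\end{Proposition}

\begin{proof}
Put $X=eB$ and $X'=eB_\alpha$. These $\O[L\times G]$-modules have the same character and the same endomorphism ring $A^L$. This ring is local by Lemma~\ref{L:graded}(b), so both modules are indecomposable. The module $X$ has trivial source and vertex $\Delta=\Delta_1$.

\smallskip\noindent\textbf{Step 1: $X'$ has trivial source.}
Let $\iota_0$ be a source idempotent of the principal block of $\O\Sym_p$. The $\F[C_p\times\Sym_p]$-module $\iota_0\F\Sym_p$ is indecomposable and not projective, so it is annihilated by the socle of this group algebra. Hence $\F\otimes_{C_p}\iota_0\F\Sym_p$ is annihilated by the socle of $\F\Sym_p$. Therefore the $p$-permutation module $\O\otimes_{C_p}\iota_0\O\Sym_p$ has no projective summands. By the Green correspondence, its summands are even Heller translates of $\O$. Any such translate $W$ affords a character $\chi_i$ with $i$ even, and its projective cover $P_W$ affords $\chi_i+\chi_{i\pm1}$; see~\cite{Green}.

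Let $W_1,\dots,W_w$ be even Heller translates of $\O$ and set
\[ Y=(W_1\otimes\dots\otimes W_w)\otimes_{\O L}X,\qquad
   P=(P_{W_1}\otimes\dots\otimes P_{W_w})\otimes_{\O L}X. \]
Then $Y$ is an $\O$-free quotient of the projective right $B$-module $P$. Let $z\in KB$ be the central idempotent for the multipartitions $\la$ with $\la^i$ empty for all odd $i$. By Lemma~\ref{L:CK}, $z$ acts as the identity on $Y$ and as zero on the kernel of $P\to Y$. So $Y\cong Pz$. Since $\alpha$ fixes $z$ and $P_\alpha\cong P$,
\begin{equation}\label{E:stable}
Y_\alpha\cong Y .
\end{equation}

Put $\iota=\iota_0^{\otimes w}$. By \eqref{E:stable}, $\O\otimes_Q\iota X'\cong\O\otimes_Q\iota X$ is a $p$-permutation $\O G$-module. As $\iota X'$ is free over $\O Q$, Theorem~\ref{T:Weiss} shows that $\iota X'$ is a $p$-permutation $\O[Q\times G]$-module. Since $\iota$ is a source idempotent of $\Lambda$, the module $X'$ is a summand of $\O L\otimes_{\O Q}\iota X'$. This completes Step~1.

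\smallskip\noindent\textbf{Step 2: $X'$ has vertex $\Delta$.}
As $X'$ is projective on both sides, it has a vertex $\{(x,\psi(x))\mid x\in Q_1\}$, where $Q_1\le Q$ and $\psi$ is injective. Twisting by $\alpha$ does not affect projectivity relative to $Q_1\times G$, so $Q_1=Q$. The character of $X'$ is positive on its vertex. It is also the character of a summand of $\O G$, so $\psi(x)$ is conjugate to $x$ for all $x\in Q$. In particular, $\psi$ sends the $w$ generating $p$-cycles of $Q$ to commuting $p$-cycles that generate distinct subgroups. These cycles are disjoint, so $\psi$ is induced by an element of $G$.

\smallskip\noindent\textbf{Step 3: $X'\cong X$.}
Let $H=N_L(Q)$, so $H/Q\cong C_{p-1}^w$. The module $\Ind_\Delta^{L\times G}\O$ is a direct sum of modules
\[ X(\theta,V)=\Ind_{\Delta H\times(1\times\Sym_r)}^{L\times G}(\theta\otimes V), \]
where $\Delta H$ is the diagonal copy of $H$, $\theta$ is a linear character of $H/Q$, and $V$ is an indecomposable projective $\O\Sym_r$-module. The Brauer quotient of $X(\theta,V)$ at $\Delta$ is the projective cover of $\theta$ tensored with $\bar V$. This is indecomposable for $N_{L\times G}(\Delta)/\Delta\cong H\times\Sym_r$. So $X(\theta,V)$ has exactly one summand with vertex $\Delta$, and it is enough to show that $X$ and $X'$ belong to the same pair $(\theta,V)$.

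Let $Y=\O\otimes_{\O L}X$. By \eqref{E:stable}, also $Y\cong\O\otimes_{\O L}X'$. If $X$ or $X'$ is a summand of $X(\theta,V)$ then $Y$ is a summand of $\Ind_{H\times\Sym_r}^G(\theta\otimes V)$. So, as an $\F[H\times\Sym_r]$-module, the Brauer quotient $Y(Q)$ is a sum of $\Sym_w$-conjugates of $\theta\otimes\bar V$. On the other hand, $\Lambda$ is a summand of $X$ as an $(\O L,\O L)$-bimodule, so the restriction of $Y$ to $L$ has a trivial summand. Hence $Y(Q)\ne0$ and $\theta=1$, and $V$ is determined by $Y$.
\end{proof}

\begin{Corollary}\label{C:truncation}
After composing it with an inner automorphism, any central automorphism $\alpha$ of $B$ fixes $A$ pointwise.
\end{Corollary}

\begin{proof}
We can assume that $\alpha(e)=e$. An isomorphism $eB\to eB_\alpha$ sends $e$ to a unit $u$ of $A$ with $lu=u\alpha(le)$ for all $l\in L$. So we can also assume that $\alpha$ fixes $\Lambda e$ pointwise. Then $\alpha(\tau_\sigma)$ is $\sigma$-twisted. By Lemma~\ref{L:graded}, $\alpha$ acts on $\gr\bar A\cong\bar\Lambda\rtimes\Sym_w$ as the twist by a linear character of $\Sym_w$. This character is trivial because $\alpha$ fixes the simple $\bar A$-modules.

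Now $\bar\Lambda\rtimes\Sym_w$ is the principal block of $\F[\Sym_p\wr\Sym_w]$. The dimension of its centre is the number of multipartitions of $w$, which is $\dim Z(KA)$. So $\alpha$ is inner on $A$, by Lemma~\ref{L:inner}.
\end{proof}

\subsection{Turner doubles}

When $w\ge p$ the algebras $A$ and $B$ are not Morita equivalent. To pass from one to the other we use the description of $\bar B$ that was conjectured by Turner~\cite{Turner}.

Let $\mathsf Z$ be the zigzag algebra of type $A_{p-1}$ over $\Z$. It is graded in degrees $0,1,2$, and it is a superalgebra by the parity of the degree. If $p=2$ then $\mathsf Z=\Z[c]/(c^2)$ with $\deg c=2$. The non-negatively graded ring
\[ S=\big(M_w(\mathsf Z)^{\otimes w}\big)^{\Sym_w} \]
has a basis of signed orbit sums. Multiply each orbit sum by the factorials of the multiplicities of its tensor factors of degree $2$. The resulting elements span the \textbf{Turner double} $D\subseteq S$. Let $\xi\in D$ be the orbit sum of $E_{11}\otimes\dots\otimes E_{ww}$. Then $D\xi=S\xi$, and $D$ and $S$ agree in degrees at most $2$.

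\begin{Theorem}[Evseev and Kleshchev~\cite{EK1,EK2}]\label{T:EK}\leavevmode
\begin{enumerate}[\upshape(a)]
\item $D$ is a graded subring of $S$ that is generated in degrees at most $2$.
\item $\xi S\xi$ is the wreath product $\mathsf Z\wr\Sym_w$ and $S\xi$ is the tensor space $(\mathsf Z^w)^{\otimes w}$.
\item $\bar D=D\otimes\F$ is Morita equivalent to $\bar B$. Under this equivalence $\bar D\xi$ corresponds to a direct sum of summands of $\bar Be$.
\end{enumerate}
\end{Theorem}

Parts (a) and (b) are in \cite{EK1} and part (c) is the main theorem of \cite{EK2}. The last assertion is part of its construction. Indeed, $\xi$ corresponds to quiver Hecke idempotents for words that consist of a residue sequence of $\kappa$ followed by $w$ words, each containing every residue once. The sum of all such idempotents is $\bar b_0\bar b_1\cdots\bar b_w$; see \cite[\S3.1]{Evseev}.

By (b), the algebra $\End_{\xi\bar D\xi}(\bar D\xi)$ consists of the $\Sym_w$-invariants in $M_w(\mathsf Z\otimes\F)^{\otimes w}$. This is a signed permutation module, with no signs when $p=2$, so its invariants are $\bar S=S\otimes\F$. Thus the action on $\bar D\xi$ is a graded homomorphism $\rho\colon\bar D\to\bar S$ that is bijective in degrees at most $2$.

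\begin{proof}[Proof of Theorem~\ref{T:A}]
Blocks of weight zero are matrix algebras over $\O$. By Lemma~\ref{L:transport} it is therefore enough to consider the block $B$ above. Lifting a progenerator gives an order $B'$ that is Morita equivalent to $B$ and has reduction $\bar D$. Let $M\in\Picent(B)$. By Corollary~\ref{C:truncation}, $M\otimes_B-$ is isomorphic to the identity functor on the additive closure of $Be$. So, by Theorem~\ref{T:EK}(c), $M$ corresponds to a central automorphism $\alpha$ of $B'$ whose reduction fixes $\xi\bar D\xi$ pointwise.

The restriction of $\alpha$ to $\bar D\xi$ is then a unit $s$ of $\bar S$, and $\rho(\alpha(d))=s\rho(d)s^{-1}$ for all $d\in\bar D$. The degree zero component of $s$ is the image of a unit of $\bar D$. After composing $\alpha$ with an inner automorphism we can assume that this component is $1$. Now suppose that $d$ is homogeneous of degree $m\le2$. Then $\rho(\alpha(d)-d)\in\bar S_{>m}$, and hence $\alpha(d)-d\in\bar D_{>m}$. By Theorem~\ref{T:EK}(a), the same holds for all $m$. Finally, $\dim Z(\bar D)=\dim Z(\bar B)=|\Irr(B)|$. So $\alpha$ is inner, by Lemma~\ref{L:inner} applied to the ideals $\bar D_{\ge m}$.
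\end{proof}

\section{Perfect isometries}\label{S:perfect}

In this section we study the permutations of characters that can arise from Morita equivalences. We use only the fact that they are perfect isometries, so the results depend only on $p$ and $w$. Throughout, $w\ge2$.

\subsection{Symmetric functions}

Let $R$ be the $\Q$-algebra of symmetric functions in alphabets $X_i$, for $i\in I$; see~\cite{Macdonald}. Its component $R_w$ of degree $w$ has the orthonormal basis $s_\la=\prod_is_{\la^i}[X_i]$. We write $h_m$, $e_m$ and $\ps_m$ for the complete, elementary and power sum functions, and $g^\perp$ for the adjoint of multiplication by $g$. Substitutions are plethystic: $\ps_m[aX]=a\ps_m[X]$ for a scalar $a$, whereas $\ps_m[uX]=u^m\ps_m[X]$ for the indeterminate $u$. We often use the identities
\[ \Big\langle g,\,h_w\Big[\sum_iA_iX_i\Big]\Big\rangle=g[A_0,\dots,A_{p-1}]
 \qquad\text{and}\qquad s_\nu[a]=\prod_{b\in\nu}\frac{a+c(b)}{h(b)} . \]
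Here $g\in R_w$, and $c(b)$ and $h(b)$ are the content and hook length of the node $b$. In particular, $s_\nu[a]\ne0$ if $a\notin\Z$. Set
\[ Y=\sum_{i\in I}X_i\qquad\text{and}\qquad t=1/p. \]

Given a charge $q$, identify $s_\la$ with $\chi^q_\la$ multiplied by the $p$-sign of $\la(q)$. By the Murnaghan--Nakayama rule, evaluation on a cycle of length $pm$ becomes the operator $\ps_m[Y]^\perp$; see \cite[\S2.7]{JK} and~\cite{Enguehard}. So the span of the projective characters is
\[ \Proj=\{\,g\in R_w\mid \ps_m[Y]^\perp g=0\text{ for all }m\ge1\,\}. \]
These are the elements that are unchanged when the same alphabet is added to every $X_i$. The orthogonal projection $\Pi$ onto $\Proj$ is the substitution $X_i\mapsto X_i-tY$. It corresponds to restriction to the $p$-regular elements.

Call $g\in R_w$ \textbf{integral} if, for every partition $\pi$, the element $\Pi\,\ps_\pi[Y]^\perp g$ is a $\Z_{(p)}$-linear combination of the elements $\Pi s_\mu$. Brauer character tables are invertible over $\Z_{(p)}$ and decomposition maps are surjective. So, for any charge, $g$ is integral if and only if the corresponding class function takes values in $\Z_{(p)}$.

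\begin{Definition}
A \textbf{symmetry} is a linear map $\phi$ of $R_w$ that permutes the elements $\pm s_\la$, commutes with $\Pi$ and preserves the set of integral elements. The \textbf{standard} symmetries are those generated by $-1$, the permutations of the $X_i$, and the map $\omega$ that replaces every $X_i$ with $-X_i$.
\end{Definition}

Note that $\omega s_\la=(-1)^ws_{\la'}$. Morita equivalences induce perfect isometries~\cite{Broue}, so every element of $\Pic(B_q)$ induces a symmetry.

\subsection{Projective characters of minimal support}

For $i\ne j$ define the \textbf{root}
\[ r_{ij}=h_w[X_i-X_j]=\sum_{a+b=w}h_a[X_i]\,h_b[-X_j]\in\Proj. \]
Up to sign, its $w+1$ terms are the basis elements with $\la^i=(a)$ and $\la^j=(1^b)$. The $2p$ elements $h_w[\pm X_i]$ are the \textbf{ends}.

\begin{Lemma}\label{L:roots}
A non-zero element $g=\sum g_\la s_\la$ of $\Proj$ has at least $w+1$ non-zero coefficients. Equality holds only for the multiples of the roots. Hence, every symmetry permutes the roots up to sign.
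\end{Lemma}

\begin{proof}
Say that $\la$ and $\mu$ are \emph{adjacent} if $\mu$ is obtained by removing a rim hook from one component of $\la$ and adding a rim hook of the same length to a different component. On $R_w$,
\[ \sum_m\ps_m[Y]\ps_m[Y]^\perp=w+E,\qquad\text{where }
   E=\sum_{i\ne j}\sum_m\ps_m[X_i]\ps_m[X_j]^\perp . \]
The entry $E_{\la\mu}$ is the product of the signs of the two rim hooks if $\la$ and $\mu$ are adjacent, and is zero otherwise. We have $Eg=-wg$. So if $|g_\la|$ is maximal then $\la$ has at least $w$ neighbours in the support of $g$. This proves the inequality.

Suppose that equality holds. Then all non-zero coefficients have the same absolute value, so the elements of the support are pairwise adjacent. Take $\la$ in the support and one of its $w$ rim hooks $\eta$. As $\ps_{|\eta|}[Y]^\perp g=0$, the multipartition $\la\setminus\eta$ is also obtained by removing a rim hook from another element $\mu$ of the support. Since $\mu$ is adjacent to $\la$, it determines $\eta$. By counting, each $\eta$ has exactly one such \emph{partner} $\mu$, and every $\mu\ne\la$ in the support is a partner. It follows that $g_\mu=-E_{\la\mu}g_\la$.

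We claim that any two elements of the support differ in the same two components. If not, there are three elements that differ pairwise in the components $\{i,j\}$, $\{i,k\}$ and $\{j,k\}$. These are obtained from one multipartition either by adding a rim hook in each of three ways, or by removing a rim hook in each of three ways. In the first case some rim hook has two partners. In the second case, multiplying each coefficient by the sign of its rim hook gives three non-zero numbers that are pairwise opposite. Both cases are impossible, which proves the claim.

Let $i$ and $j$ be these two components. Every rim hook has a partner, so all other components are empty. Since $g\in\Proj$, it follows that $g=g_0[X_i-X_j]$, where $g_0$ is obtained from $g$ by setting $X_j=0$. The sizes $|\la^i|$ are distinct on the support, so they take each of the values $0,\dots,w$ once. Hence $g_0$ is a multiple of some $s_\nu$, and $\nu$ has exactly one rim hook of each length $1,\dots,w$. So $\nu$ is both a hook and a rectangle. That is, $\nu$ is $(w)$ or $(1^w)$, and $g$ is a multiple of $r_{ij}$ or $r_{ji}$.
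\end{proof}

\subsection{Sections}

Fix $i\in I$. If $x\in\Sym_{pw}$ is a $p$-element that moves $pm$ points, set
\[ 1_x=f_x[Y]\,h_{w-m}[X_i-tY],\qquad\text{where } f_x=\sum_\pi t^{\ell(\pi)}z_\pi^{-1}\ps_\pi . \]
The sum is over the partitions $\pi$ of $m$ such that $x$ is conjugate to the $p$-part of a product of disjoint cycles of lengths $p\pi_1,p\pi_2,\dots$. As usual, $z_\pi$ is the order of the centraliser in $\Sym_m$ of an element of type $\pi$. If $j\ne i$ then
\begin{equation}\label{E:ratio}
\frac{\langle1_x,h_w[X_j]\rangle}{\langle1_x,h_w[X_i]\rangle}
 =\frac{h_{w-m}[-t]}{h_{w-m}[1-t]}=\frac1{1-p(w-m)} .
\end{equation}

\begin{Lemma}\label{L:sections}
A symmetry $\phi$ that fixes $h_w[X_i]$ permutes the elements $1_x$. If it also fixes $h_w[X_j]$, for some $j\ne i$, then it fixes $h_m[tY]\,h_{w-m}[X_i-tY]$ for $0\le m\le w$.
\end{Lemma}

\begin{proof}
Choose a charge for the empty core with $q_i$ largest. This identifies $R_w$ with the span of the principal block of $\Sym_{pw}$, and $h_w[X_i]$ with the trivial character. Now
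\[ h_w[X_i]=\sum_\pi t^{\ell(\pi)}z_\pi^{-1}\,\ps_\pi[Y]\,h_{w-|\pi|}[X_i-tY]. \]
The term indexed by $\pi$ is annihilated by $\Pi\,\ps_{\pi_1}[Y]^\perp$ for every partition $\pi_1\ne\pi$. So it is the indicator function of the permutations whose cycle lengths divisible by $p$ are the parts of $p\pi$. Hence $1_x$ is the indicator function of the $p$-section of $x$.

By Brauer's characterisation of characters, the coefficients of $1_x$ lie in $\Z[1/p]$. So $g=\phi(1_x)$ takes values in $\Z[1/p]\cap\Z_{(p)}=\Z$. As $\phi$ is an isometry that fixes the trivial character, $\langle g,g\rangle=\langle g,1\rangle$. That is, $\sum_y g(y)(g(y)-1)=0$, so $g$ takes only the values $0$ and $1$.

If $\ell\ne p$ is prime then $g(y)\equiv g(y_{\ell'})$ modulo $\ell$, where $y_{\ell'}$ is the $\ell'$-part of $y$. So these two values are equal, and $g$ is the indicator function of a union of $p$-sections. The functions $\phi(1_x)$ are non-zero and pairwise orthogonal, and there is one for each section. Therefore each is supported on a single section.

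If $\phi$ also fixes $h_w[X_j]$ then it preserves $m$, by \eqref{E:ratio}. Summing the elements $1_x$ with a given value of $m$ gives the last claim.
\end{proof}

\subsection{Rigidity}

The elements found so far will give enough invariants to separate the multipartitions. This rests on the following property of Schur functions.

\begin{Lemma}\label{L:Schur}
A partition $\nu$ is determined by the two rational functions
\[ \frac{s_\nu[1-t+tu]}{s_\nu[-t+tu]}\qquad\text{and}\qquad
   \frac{s_\nu[-t+(t-1)u]}{s_\nu[-t+tu]} . \]
\end{Lemma}

\begin{proof}
Put $y(a)=\prod_{b\in\nu}\big(1-(a+c(b))^{-2}\big)$. If $\nu$ has $n_c$ nodes of content $c$ then the order of $y$ at $-c$ is $n_{c-1}-2n_c+n_{c+1}$. So the rational function $y$ determines $\nu$, and it is enough to recover the non-zero numbers $y(c-t)$, for $c\in\Z$.

For every partition $\gamma$,
\begin{equation}\label{E:Koike}
\sum_\eta(-1)^{|\eta|}s_{\nu/\eta}[a]\,s_{\gamma/\eta'}[a]
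 =s_\nu[a]\,s_\gamma[a]\prod_{b\in\gamma}y(a+c(b)).
\end{equation}
Indeed, suppose that $a$ is a large integer. By \cite[Theorem~2.3]{Koike}, the left side is the dimension of the irreducible $GL_a$-module of highest weight $(\nu_1,\nu_2,\dots,-\gamma_2,-\gamma_1)$. By Weyl's formula this equals
\[ s_\nu[a]\,s_\gamma[a]\prod_{k,l}
 \frac{a_{kl}(a_{kl}+\nu_k+\gamma_l)}{(a_{kl}+\nu_k)(a_{kl}+\gamma_l)},
 \qquad\text{where }a_{kl}=a+1-k-l. \]
The right side of \eqref{E:Koike} telescopes to the same product. So \eqref{E:Koike} holds as an identity of rational functions.

For $a\notin\Z$ define
\[ P(a,v)=\frac{s_\nu[a+vu]}{s_\nu[a]}=\sum_\eta\frac{s_{\nu/\eta}[a]}{s_\nu[a]}\,s_\eta[v]\,u^{|\eta|}. \]
The system \eqref{E:Koike} is triangular. Solving it, the coefficient of $u^m$ in $P(a,v)$ is
\[ (-1)^m\sum_{|\gamma|=m}s_\gamma[a]\,s_{\gamma'}[v]\prod_{b\in\gamma}y(a+c(b)) \]
plus a linear combination of such products with $|\gamma|<m$, whose coefficients do not depend on $\nu$. This involves $y(a+c)$ only for $|c|<m$. Moreover, $y(a+m-1)$ occurs only in the term $\gamma=(m)$, and $y(a-m+1)$ only in the term $\gamma=(1^m)$.

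We are given $P(1-t,t)/P(-t,t)$ and $P(-t,t-1)/P(-t,t)$. Suppose inductively that $y(c-t)$ is known for $2-m\le c\le m-1$, which is vacuous when $m=1$. Then all three polynomials are known modulo $u^m$. So the two quotients give the differences of their coefficients of $u^m$. The second difference determines $y(1-m-t)$, because
\[ e_m[-t]\big(h_m[t-1]-h_m[t]\big)=-e_m[-t]\,h_{m-1}[t]\ne0. \]
The first difference then determines $y(m-t)$, because $h_m[1-t]\,e_m[t]\ne0$. This completes the induction.
\end{proof}

\begin{Proposition}\label{P:rigid}
A symmetry $\phi$ that fixes every end is the identity.
\end{Proposition}

\begin{proof}
Call a function of multipartitions \emph{invariant} if it agrees on $\la$ and $\mu$ whenever $\phi s_\la=\pm s_\mu$. The ratio of the coefficients of $s_\la$ in two $\phi$-fixed elements is invariant, provided that the denominator never vanishes.

Put $C=t(u-1)$. Applying Lemma~\ref{L:sections} to $\phi$ and to $\omega\phi\omega$ shows that $\phi$ fixes
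\[ F_i=h_w[X_i+CY]\qquad\text{and}\qquad G_i=h_w[-uX_i+CY],\qquad\text{for }i\in I. \]
Every coefficient of these elements is non-zero at $u=0$. Comparing $F_i$ and $G_i$ at $u=0$ shows that $s_{\la^i}[1-t]/s_{\la^i}[-t]$ is invariant. If $\la^i=(a)$ then this equals $1-pa$, so it separates the terms of $r_{ij}$. Now $\phi$ fixes $r_{ij}$, since no other root contains both $h_w[X_i]$ and $h_w[-X_j]$. Hence $\phi$ fixes each term of $r_{ij}$. It therefore fixes
\[ H_{ij}=\Pi\,h_w[X_i-uX_j]=h_w[X_i-uX_j+CY]. \]
Comparing $H_{ij}$ with $G_j$, and $H_{ji}$ with $F_j$, shows that
\[ s_{\la^i}[1+C]/s_{\la^i}[C]\qquad\text{and}\qquad s_{\la^i}[-u+C]/s_{\la^i}[C] \]
are invariant. By Lemma~\ref{L:Schur}, $\phi s_\la=\pm s_\la$ for all $\la$. All of the signs are positive because $\phi$ fixes $F_i$.
\end{proof}

\begin{Theorem}\label{T:standard}
Suppose that $p$ is odd, $w\ge2$ and $(p,w)\ne(3,2)$. Then every symmetry is standard.
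\end{Theorem}

\begin{proof}
Each end occurs in $p-1$ roots. Any other basis element occurs in at most one root if $w\ge3$, and in at most two roots if $w=2$. So, by Lemma~\ref{L:roots}, a symmetry $\phi$ acts on the graph that has the ends as vertices and the roots as edges. This graph is $K_{p,p}$ with a perfect matching removed. It is connected, and its automorphism group $\Sym_p\times C_2$ is induced by standard symmetries. So we can assume that $\phi$ fixes every end and every root up to sign. Ends occur in roots with coefficient $1$, so these signs all agree by connectedness. Now Proposition~\ref{P:rigid} gives $\phi=\pm1$.
\end{proof}

\section{The Picard groups}\label{S:Pic}

By Theorem~\ref{T:A}, $\Pic(B)$ acts faithfully on $\Irr(B)$. We now determine its image, which proves Theorems~\ref{T:B} and~\ref{T:C}.

Suppose that $w\ge1$ and that $B$ is Scopes equivalent to its conjugate. Combining the sign twist with Theorem~\ref{T:Scopes} gives the \textbf{sign element} of $\Pic(B)$. It sends $[(w)]_i$ to $[(1^w)]_j$, where $q_i$ is largest and $q_j$ is smallest, so it is non-trivial. It has trivial source if $p$ is odd. If $p=2$ then every block is its own conjugate and the sign twist has linear source.

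If $w=1$ then all blocks are Scopes equivalent and the Brauer tree is a line. So $\Pic(B)\cong C_2$ is generated by the sign element. From now on $w\ge2$.

\subsection{Decomposition matrices}

Sambale~\cite{Sambale} used the matrix of $\Pi$ to distinguish blocks by computer, and he found that it does not always separate Scopes classes. We need a finer tool. For partitions $\nu$ and $\mu$ of $n$, set
\[ c_{\nu\mu}=\sum(-1)^{l(\eta)+l(\zeta)+1}\,v_p(|\eta|). \]
The sum is over the pairs of rim hooks with $\nu\setminus\eta=\mu\setminus\zeta$, $l$ denotes leg length and $v_p$ is the $p$-adic valuation. We use the following part of the Jantzen--Schaper formula.

\begin{Theorem}[see~\cite{JM}]\label{T:JS}
On $p$-regular elements, $\sum_{\mu\rhd\nu}c_{\nu\mu}\chi^\mu$ is a linear combination of the irreducible Brauer characters that occur in $\chi^\nu$.
\end{Theorem}

\begin{Proposition}\label{P:charges}
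Suppose that $p$ is odd and that a Morita equivalence from $B_q$ to $B_{q'}$ sends $\chi^q_\la$ to $\chi^{q'}_\la$ for all $\la$. Then either $q\approx q'$, or $w<p$, both blocks are RoCK blocks and the entries of $q$ and $q'$ are in opposite orders.
\end{Proposition}

\begin{proof}
Fix distinct $i,j,k\in I$ and integers $a,b\ge0$ with $a+b=w-1$. The partitions labelled by $[(w)]_i$, $\la=[(a+1,1^b)]_k$ and $[(1^w)]_j$ are each obtained from the core by moving one bead $pw$ places. These beads land at
\[ q_i+p(w-1),\qquad q_k+pa\qquad\text{and}\qquad q_j, \]
respectively. The dominance order on the three partitions is the order of these numbers. We claim that if the second number lies between the other two for $q$ then the same is true for $q'$.

Write $r_{ij}=\sum_\varphi n_\varphi\Phi_\varphi$, where $\Phi_\varphi$ is the projective indecomposable character of $B_q$ for the Brauer character $\varphi$. The terms of $r_{ij}$ have empty $k$th component. So $c_{\la(q)\mu(q)}=0$ for every such term $\mu$ other than the two ends, where it is $\pm v_p(pw)$. By assumption exactly one end dominates $\la(q)$. Pairing the sum in Theorem~\ref{T:JS} with $r_{ij}$ therefore shows that $\chi^q_\la$ has a constituent $\varphi$ with $n_\varphi\ne0$.

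Now pass to $B_{q'}$. Its decomposition matrix is unitriangular for the dominance order, so $\la(q')$ is dominated by $\mu(q')$ for some term $\mu$ of $r_{ij}$. Applying the same argument to the conjugate block shows that $\la(q')$ also dominates some term. The sum of the contents of $\mu(q')$ is a constant plus
\[ p\sum_{l\in I}\sum_{x\in\mu^l}\big(q'_l+p\,c(x)\big), \]
and it increases with dominance. On the terms of $r_{ij}$ this is an affine function of $|\mu^i|$, so its extreme values occur at the ends. Hence its value at $\la$ lies between its values at the ends. This proves the claim, and the converse follows by symmetry.

For $0\le m<w$ put $\delta_m(i,j)=1$ if $q_i-q_j+pm$ and $q'_i-q'_j+pm$ have the same sign, and $\delta_m(i,j)=-1$ otherwise. We have shown that $\delta_b(i,k)=\delta_a(k,j)$ whenever $a+b=w-1$. Going twice around a directed triangle shows that $\delta_m$ is constant on its three arcs and that $\delta_m=\delta_{w-1-m}$.

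Suppose that $q\not\approx q'$, so that $\delta_m=-1$ on some directed triangle. For each of its arcs $(i,j)$, exactly one of $q_i-q_j$ and $q'_i-q'_j$ is less than $-pm$. For two of the arcs this happens for the same charge. The difference on the third arc is then positive for that charge and negative for the other. So $\delta_0=-1$ on the third arc. As $\delta_0$ is symmetric and constant on triangles, $\delta_0=-1$ everywhere. Hence also $\delta_{w-1}=-1$ everywhere. This says that the two orders are opposite and that both blocks are RoCK blocks.

Finally, let $q_i$ be the largest entry of $q$ and put $\mu=[(1^w)]_i$. As $q'_i$ is the smallest entry of $q'$, the character $\chi^{q'}_\mu$ is irreducible modulo $p$. Hence so is $\chi^q_\mu$. The partition $\mu(q)$ is $p$-regular, and it has a column containing the hook lengths $p,2p,\dots,wp$. By \cite[Theorem~24.4]{James} these all have the same $p$-adic valuation, so $w<p$.
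\end{proof}

\subsection{Odd primes}

Chuang and Kessar~\cite[Theorem~2]{CK} showed that a RoCK block of weight $w<p$ is Morita equivalent to the principal block of $\O[\Sym_p\wr\Sym_w]$. Their bimodule is a Green correspondent of the block, so it has trivial source.

\begin{proof}[Proof of Theorems~\ref{T:B} and~\ref{T:C} for $p$ odd and $(p,w)\ne(3,2)$]
Let $M\in\Pic(B_q)$. By Theorem~\ref{T:standard}, $M$ acts on multipartitions by a permutation $\pi$ of the components, possibly combined with conjugation. So either $M$, or $M$ followed by the sign twist, satisfies the hypothesis of Proposition~\ref{P:charges}. In the first case $q'$ is the rearrangement $q^\pi$ of $q$, and in the second case $q'=-q^\pi$.

If $q^\pi\approx q$ then $\pi=1$, so $M$ is trivial. If $-q^\pi\approx q$ then $\pi$ reverses the order of the entries of $q$, the block is Scopes equivalent to its conjugate, and $M$ is the sign element.

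The only other possibility is that $B_q$ is a RoCK block and $w<p$. Then $\pi$ preserves or reverses the order, so $|\Pic(B_q)|\le4$. The four linear characters of $\Sym_p\wr\Sym_w$ lie in its principal block. Tensoring with them gives a subgroup $C_2\times C_2$ of $\Pic(B_q)$, all of whose elements have trivial source.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:B} and~\ref{T:C} for $(p,w)=(3,2)$]
There are five Scopes classes. They are represented by the principal blocks $B_6$, $B_7$ and $B_8$ of $\Sym_6$, $\Sym_7$ and $\Sym_8$, the conjugate of $B_8$, and a RoCK block. The first two classes each contain one block. Naming the Brauer characters by their degrees, the rows of the decomposition matrices are as follows~\cite[Appendix]{James}:
\begin{align*}
B_6:\quad&1,\ 1',\ 1{+}4,\ 1{+}4',\ 1'{+}4,\ 1'{+}4',\ 4{+}6,\ 4'{+}6,\ 1{+}1'{+}4{+}4'{+}6;\\
B_7:\quad&1,\ 1',\ 20,\ 1{+}13,\ 1{+}13',\ 1'{+}13,\ 1'{+}13',\ 1{+}1'{+}13{+}20,\ 1{+}1'{+}13'{+}20;\\
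B_8:\quad&1,\ 7,\ 28,\ 35,\ 1{+}13,\ 7{+}13,\ 1{+}28{+}35,\ 7{+}28{+}35,\ 1{+}7{+}13{+}35.
\end{align*}
The automorphism groups of these matrices are $C_2\times C_2$, $C_2\times C_2$ and $C_2$. We realise each automorphism by a bimodule with trivial source. For $B_6$ the sign twist and an outer automorphism of $\Sym_6$ suffice.

For $n=6,7$, the Chuang--Rouquier complex $\Theta$ from $B_n$ to $B_{n+1}$ has two terms. One is the induction bimodule. The other factors through a block of defect zero, so it is projective. Hence induction and restriction give the associated stable equivalence. It follows that $\Theta M\Theta^{-1}$, in Lemma~\ref{L:transport}, has trivial source whenever $M$ does. The filtration for $\Theta$ singles out one simple module. Its projective cover is induced from the block of defect zero and has three ordinary constituents.

For $B_6$ this simple module is $6$, which is fixed by all of $\Pic(B_6)$. This gives the four elements of $\Pic(B_7)$. The element that interchanges only $1$ and $1'$ fixes $13$, $13'$ and $20$, which are the simple modules that occur in exactly three rows. So it gives a non-trivial element of $\Pic(B_8)$.

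A RoCK block is Morita equivalent to $\O[\Sym_3\wr\Sym_2]$. This group has four linear characters and one character of degree $2$, all irreducible modulo $3$. Each of the four characters of degree $4$ reduces to the character of degree $2$ plus two linear characters, and these four pairs are the edges of a square. So the Picard group embeds in the dihedral group of order $8$. Tensoring with the linear characters is transitive on the vertices of the square. An outer automorphism of $\Sym_3\wr\Sym_2$ fixes the trivial character and interchanges its two neighbours. These bimodules have trivial source and generate the dihedral group.
\end{proof}

\subsection{The prime two}

Here the following result replaces the graph used in Theorem~\ref{T:standard}.

\begin{Theorem}[Kiyota, Okuyama and Wada~\cite{KOW}]\label{T:KOW}
Every $2$-block of a symmetric group has a unique irreducible Brauer character of height zero.
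\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{T:B} and~\ref{T:C} for $p=2$]
Choose the charge so that $q_0>q_1$ and put $W=(X_0-X_1)/2$. Then $\Pi s_\la=\pm s_{\la^0}[W]\,s_{(\la^1)'}[W]$. The symmetric functions $h_w$ and $e_w$ are irreducible. So the sets
\[ \mathcal E_0=\{h_w[X_0],\,h_w[-X_1]\}\qquad\text{and}\qquad
   \mathcal E_1=\{h_w[X_1],\,h_w[-X_0]\} \]
are fibres of $\Pi$ on the set of elements $\pm s_\la$.

Let $\phi$ be the symmetry induced by $M\in\Pic(B)$. Perfect isometries preserve heights, so $\phi$ sends $h_w[X_0]$ to a character of height zero that is irreducible modulo $2$. By Theorem~\ref{T:KOW}, $M$ fixes the corresponding simple module and $\phi$ preserves $\mathcal E_0$. After multiplying by the sign element if necessary, we can assume that $\phi$ fixes both elements of $\mathcal E_0$.

\smallskip\noindent\textbf{Case 1: $w\ge4$, or $w=3$ and $M\in\Pic_0(B)$.}
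We first show that $\phi$ preserves $\mathcal E_1$. This is clear if $M\in\Pic_0(B)$, so let $w\ge4$. By Lemma~\ref{L:roots}, $\phi r_{01}=r_{01}$ and $\phi r_{10}=\pm r_{10}$. The inner product of the term $h_a[X_1]h_{w-a}[-X_0]$ of $r_{10}$ with the fixed element $\Pi h_w[X_0]$ is $h_a[-\frac12]h_{w-a}[-\frac12]$. This is negative for the two ends and positive for the other $w-1>2$ terms. So the sign is positive and $\phi$ preserves $\mathcal E_1$.

Suppose that $\phi$ interchanges the two elements of $\mathcal E_1$. Take $i=0$ in Lemma~\ref{L:sections}, let $x$ be a transposition and write $\phi(1_x)=1_{x'}$. Since $f_x=\ps_1/2$,
\[ \frac{\langle1_{x'},h_w[X_1]\rangle}{\langle1_{x'},h_w[X_0]\rangle}
  =\frac{\langle1_x,h_w[-X_0]\rangle}{\langle1_x,h_w[X_0]\rangle}=\frac1{2w-3}. \]
By \eqref{E:ratio}, the left side is $1$ or is negative. This is a contradiction because $w\ge3$. So $\phi$ fixes every end, and $M$ is trivial by Proposition~\ref{P:rigid}.

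\smallskip\noindent\textbf{Case 2: $w=3$.}
By Case~1, $\Pic_0(B)\cong C_2$. The Scopes classes are represented by the cores $\emptyset$, $(1)$ and $(2,1)$, and the first class contains one block. For the last two cores the columns of the decomposition matrix have $8$, $6$ and $4$ non-zero entries~\cite[Appendix]{James}, so $\Pic(B)=\Pic_0(B)$. The principal block of $\Sym_6$ has three simple modules, and the trivial module is fixed by $\Pic(B)$. An outer automorphism of $\Sym_6$ interchanges the other two and commutes with the sign twist. So $\Pic(B)\cong C_2\times C_2$, and its elements have linear source.

\smallskip\noindent\textbf{Case 3: $w=2$.}
There are two simple modules and one of them is fixed, so $\Pic(B)=\Pic_0(B)$. By Lemma~\ref{L:transport}, it is enough to show that $\Pic(\O\Sym_4)$ has order two. Here $\phi$ fixes the characters of degrees $1$ and $2$. If $\chi$ has degree $3$, let $U_\chi$ be the $\O$-free quotient with character $1+\chi$ of the projective cover $\Ind_{C_3}^{\Sym_4}\O$ of the trivial module. For $\chi=\chi^{(3,1)}$ this is the natural permutation module, so the two eigenvalues of any endomorphism are congruent modulo $4$. For $\chi=\chi^{(2,1,1)}$, a transposition that normalises $C_3$ gives an endomorphism with eigenvalues $1$ and $-1$. So $M$ cannot interchange these two characters, and $M$ is trivial.
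\end{proof}

\subsection{Scott's question}

It remains to consider the automorphisms of principal blocks.

\begin{proof}[Proof of Corollary~\ref{C:Scott}]
The class of $\alpha$ in $\Pic(B)$ fixes the trivial character. By the descriptions above, this class is trivial unless $(p,n)$ is $(2,6)$, $(3,6)$ or $(3,7)$. In each of these three cases there is one non-trivial possibility. If $n=6$ then it is given by an outer automorphism $\theta$ of $\Sym_6$, which we can choose to stabilise $P$.

Let $(p,n)=(3,7)$, take $P\le\Sym_6$ and suppose that $\alpha$ is not inner. Then ${}_\alpha B$ is obtained from $\theta$ by the stable equivalence given by restriction to $\Sym_6$. So ${}_\alpha B$ and ${}_\theta B$ agree as $(\O P,B)$-bimodules, up to projective summands. Both restrict to $B$ on $1\times\Sym_7$, which contains all of the $3$-regular elements of $P\times\Sym_7$. Hence their projective summands have the same character, and the two bimodules are isomorphic. An isomorphism is left multiplication by a unit $v$ of $B$ with $v\alpha(x)v^{-1}=\theta(x)$ for all $x\in P$.
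\end{proof}

\end{document}
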